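# A short proof of the Choi–Iliev–Kim theorem on non-reduced Hilbert schemes of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Iliev and Kim showed that certain triple covers, lying on a cone and passing through its vertex, form a non-reduced component of the Hilbert scheme. Their proof uses free resolutions and the deformation theory of cones. We replace these by a second-order calculation at the vertex, using the three minors of a $2\times3$ matrix. The resulting proof needs only classical curve theory. It also shows that the component has multiplicity exactly two.

## 1. Introduction

We work over $\mathbb C$. Let $\mathcal I_{d,g,r}$ be the union of the components of $\operatorname{Hilb}=\operatorname{Hilb}(\mathbb P^r)$ whose general point is a smooth, irreducible, non-degenerate curve of degree $d$ and genus $g$.

**Theorem** (Choi–Iliev–Kim [CIK1]). *Let $\gamma\ge3$ and $e\ge4\gamma+5$, and put*
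$$g=3e+3\gamma,\qquad d=3e+1,\qquad r=e-\gamma+1,\qquad n=r^2+7e+4 .$$
*Then $\mathcal I_{d,g,r}$ has a non-reduced component $\mathcal H$ such that, for general $[X]\in\mathcal H$:*

(i) *$\dim\mathcal H=n$;*

(ii) *$\dim T_{[X]}\mathcal H=n+1$;*

(iii) *$X$ lies on a cone $F$ over a smooth curve $Y\subset\mathbb P^{r-1}$ of genus $\gamma$ and degree $e$, and*

1. *$X$ is projectively normal and passes through the vertex $P$;*
2. *a line $l$ of the ruling is tangent to $X$ at $P$, with intersection multiplicity two;*
3. *projection from $P$ induces a morphism $\varphi:X\to Y$ of degree three;*
4. *the ramification divisor $R_\varphi$ is linearly equivalent to a quadric section of $X$ plus $Q_1+Q_2$, where $Q_1,Q_2$ are the other two points of $l\cap X$.*

### Previous proofs

The hard step is to show that these curves fill a whole component. In [CIK1] this is done by proving that every nearby curve again lies on a cone. That argument uses:

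- the Catalisano–Gimigliano resolution of the ideal of $X$ [CG];
- the Green–Lazarsfeld theorem on the syzygies of $Y$;
- Ciliberto's method for turning a deformation of $X$ into a flat deformation of $F$ [Ci];
- the theorem of Ciliberto, Lopez and Miranda that $F$ deforms only to cones [CLM, proof of Proposition 4.1], which rests on Pinkham's non-smoothability theorem [Pi] and on a theorem of Horowitz;
- a classification of the curves of degree $d$ and genus $g$ on such cones.

The tangent space is computed from a decomposition of $\varphi_*\mathcal O_X(P)$, obtained with the Casnati–Ekedahl structure theorem, and from results on Gaussian maps. The later paper [CIK3] treats covers of every degree $m\ge3$ by a similar proof. I know of no other proof.

### What is new

We use none of the five ingredients listed above, and we do not decompose $\varphi_*\mathcal O_X(P)$. Writing $N_X$ for the normal bundle of $X$, we prove
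$$n\ \le\ \dim_{[X]}\operatorname{Hilb}\ <\ h^0(N_X)\ \le\ n+1. \tag{$*$}$$
The new step is the strict inequality (§4). We exhibit a first-order deformation of $X$ that moves $P$ in a direction not contained in the cone. A single linear syzygy shows that it cannot be continued to second order. This also determines the generic scheme structure of $\mathcal H$ (§5).

The outer inequalities (§§2–3) are shortened versions of computations in [CIK1, CIK2], and are proved here in full. The strategy of exhibiting an obstruction was used for Mumford's example and its generalizations by Curtin [Cu] and by Mukai and Nasu [MN], with different calculations. The idea of lifting quadrics along with their linear syzygies comes from [Ci].

### Results used

We use Riemann–Roch, duality, Bertini's theorem, the irreducibility of $\mathcal M_\gamma$, the basic infinitesimal theory of $\operatorname{Hilb}$, and three classical facts.

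- **(F1)** A line bundle of degree at least $2\gamma+1$ embeds a curve of genus $\gamma$ as a projectively normal curve (Castelnuovo; see [Mu]).
- **(F2)** The ideal of a general canonical curve of genus $\gamma$ is generated in degrees at most $\delta$, where $\delta=4,3,2$ for $\gamma=3$, $\gamma=4$, $\gamma\ge5$ respectively (Petri; see [ACGH, III.3]).
- **(F3)** A general secant line of an irreducible non-degenerate curve in $\mathbb P^r$, $r\ge3$, is not a trisecant [ACGH, III.1].

## 2. The family of curves

Fix a hyperplane $\Pi\subset\mathbb P^r$. Let $Y\subset\Pi$ be a general curve of genus $\gamma$, embedded by the complete linear system of a line bundle $L$ of degree $e$; note that $h^0(L)=r$. Let $F$ be the cone over $Y$ with vertex $P\notin\Pi$.

Choose coordinates with $\Pi=\{x_0=0\}$ and $P=(1:0:\dots:0)$. The sections $y_i=x_i|_Y$, $1\le i\le r$, form a basis of $H^0(L)$. We thus identify $H^0(L)$ with the space of linear forms vanishing at $P$.

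The blow-up of $F$ at $P$ is the ruled surface $f:S=\mathbb P(\mathcal O_Y\oplus L)\to Y$. Let $H$ be the pulled-back hyperplane class, and let $E=\{z=0\}\sim H-f^*L$ be the exceptional curve. The map $S\to F$ is $(x_0:zy_1:\dots:zy_r)$. We have $K_{S/Y}\sim-2H+f^*L$. For $k\ge-1$ and any line bundle $B$ on $Y$,
$$H^i(S,kH+f^*B)=\bigoplus_{j=0}^kH^i(Y,L^j\otimes B)\,x_0^{k-j}z^j. \tag{1}$$

Choose $q\in Y$ and a general $C\in|3H+f^*q|$, with equation
$$a_0x_0^3+a_1x_0^2z+a_2x_0z^2+a_3z^3=0,\qquad a_j\in H^0(L^j(q)).$$
The divisor of $a_0$ is $q$, so $C$ meets $E$ transversally at a single point. The bundles $L^j(q)$ with $j\ge1$ are globally generated, so the system has no base points off $E$. Hence $C$ is smooth and maps isomorphically onto a curve $X\subset F$ through $P$. We identify $C$ with $X$.

**Lemma 1.** *The curve $X$ is irreducible and non-degenerate, has degree $d$ and genus $g$, and satisfies* (iii). *Every cubic hypersurface containing $X$ is singular at $P$.*

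*Proof.* We claim that $H^1(S,kH-C)\to H^1(S,kH)$ is injective for every $k\ge0$. For $k\le2$, the source is dual to $H^1\big(S,(1-k)H+f^*(K_Y+L+q)\big)$, which vanishes by (1). For $k\ge3$, formula (1) identifies the map with the isomorphism $a_0:H^1(\mathcal O_Y(-q))\to H^1(\mathcal O_Y)$.

So $H^0(S,kH)\to H^0(\mathcal O_X(k))$ is onto. By (1) and (F1), every element of $H^0(S,kH)$ comes from a form of degree $k$. Thus $X$ is connected (take $k=0$) and projectively normal.

For $k\le3$ we have $H^0(S,kH-C)=0$, so a form of degree $k$ vanishing on $X$ vanishes on $F$. The lines of the ruling span $\mathbb P^r$. Hence $X$ is non-degenerate, and cubics containing $X$ are singular at $P$.

The degree of $X$ is $H\cdot C=3e+1$, and $\varphi=f|_C$ has degree three. Since $a_1(q),a_2(q),a_3(q)$ are general, $\varphi^*q=P+Q_1+Q_2$ consists of three distinct points. The line $l=\overline{Pq}$ is defined by the linear forms in $H^0(L(-q))$. As $L(-q)$ is globally generated, these forms cut out on $X$ the divisor
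$$(E+f^*q)|_C=2P+Q_1+Q_2.$$
Finally, adjunction gives
$$R_\varphi\sim(K_{S/Y}+C)|_C\sim(2H-E+f^*q)|_C=2H|_C+Q_1+Q_2 .$$
This has degree $6e+4$, so $X$ has genus $3e+3\gamma$ by Hurwitz's formula. ∎

**Lemma 2.** *The curves $X$ form an irreducible family of dimension $n$ in $\operatorname{Hilb}$.*

*Proof.* The choices made above form an irreducible family, with the following numbers of parameters.

| Choice | Parameters |
|---|---|
| $Y\subset\Pi$ (a curve, a line bundle, a basis up to scalar) | $(3\gamma-3)+\gamma+(r^2-1)$ |
| $P$ and $q$ | $r+1$ |
| $C$, by (1) | $6e-3\gamma+6$ |

The total is $r^2+r+\gamma+6e+3=n$. The pair $(X,P)$ determines $Y$, $q$ and $C$. A general secant of $X$ through $P$ is a trisecant, so by (F3) a given $X$ admits only finitely many vertices $P$. The map to $\operatorname{Hilb}$ therefore has finite fibres. ∎

## 3. An upper bound for the tangent space

Let $Z\subset\mathbb P^\nu$ be a smooth curve, and let $\zeta$ be a local parametrization of $Z$, lifted to $\mathbb C^{\nu+1}$. The Euler sequence gives $N_Z(-1)=\mathcal O_Z^{\nu+1}/\langle\zeta,\zeta'\rangle$. Dually,
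$$0\to N_Z^*(1)\to\mathcal O_Z^{\nu+1}\to J^1(\mathcal O_Z(1))\to0, \tag{2}$$
where the bundle of first jets $J^1(B)$ is an extension of $B$ by $K_Z\otimes B$. In particular, $\deg N_Z(-1)=2\deg Z+2g(Z)-2$.

Put $N_Y=N_{Y/\Pi}$ and $\mathcal N=N_Y(-1)$. Since $N_Y$ is a quotient of $L^{\oplus r}$, we have $H^1(N_Y)=0$. Riemann–Roch then gives $h^0(N_Y)=r^2+4\gamma-4$.

The next lemma is the known surjectivity of a Gaussian map. We include the standard argument (cf. [Wa], [CLM, §2]).

**Lemma 3.** $h^0(\mathcal N)=r$.

*Proof.* Write $K=K_Y$, let $\Delta\subset Y\times Y$ be the diagonal, and consider the restriction map
$$\rho:H^0(K)\otimes H^0(L)\to H^0\big((K\boxtimes L)|_{2\Delta}\big).$$
The two projections identify its target with $H^0(J^1(K)\otimes L)$ and with $H^0(K\otimes J^1(L))$.

Let $N'$ be the normal bundle of the canonical model of $Y$. Tensoring (2) for that model with $L$ embeds $\operatorname{coker}\rho$ in
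$$H^1(N'^*\otimes K\otimes L)=H^0(N'\otimes L^{-1})^*.$$
By (F2), $N'$ embeds in a direct sum of copies of $K^\delta$. The degree of $K^\delta$ is $16$, $18$ or $4\gamma-4$ in the three cases, and so is less than $e$. Hence $\rho$ is onto.

Now tensor (2) for $Y\subset\Pi$ with $K$. Since $\rho$ is onto and $H^1(K\otimes J^1(L))=0$, we get $H^1(\mathcal N^*\otimes K)\cong H^1(K)^{\oplus r}$. Serre duality gives the claim. ∎

Next we compare $N_X$ with $\mathcal N$. The curve $X$ has the local lift $\xi=(x_0,\ z\cdot(y\circ\varphi))$, where $y=(y_1,\dots,y_r)$. Forgetting the first coordinate sends $\xi$ and $\xi'$ into $\varphi^*\langle y,y'\rangle$. It therefore induces a surjection $N_X(-1)\to\varphi^*\mathcal N$. This gives the sequence, also used in [CIK1, CIK2],
$$0\to M\to N_X\to\varphi^*\mathcal N\otimes\mathcal O_X(1)\to0. \tag{3}$$
Here $M$ is a line bundle, and
$$\deg M=d+(2d+2g-2)-3(2e+2\gamma-2)=9e+7\ge2g .$$
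So $M$ is globally generated and $h^0(M)=6e-3\gamma+8$.

For $b\in Y$, let $\Lambda_b$ be the plane spanned by $P$ and the tangent line to $Y$ at $b$. Its affine cone is $\mathbb C\oplus\langle y(b),y'(b)\rangle$. By construction, the fibres of $M$ are therefore
$$M|_x=T_x\Lambda_{\varphi(x)}\,/\,T_xX\qquad\text{for every }x\in X,\text{ including }x=P. \tag{4}$$
For $x\ne P$, the plane $\Lambda_{\varphi(x)}$ is the tangent plane to $F$ at $x$.

**Lemma 4.** $h^0(N_X)\le n+1$.

*Proof.* Push forward $0\to\mathcal O_S(H-C)\to\mathcal O_S(H)\to\mathcal O_X(1)\to0$ by $f$. Since $H-C\sim K_{S/Y}-f^*(L+q)$ and $R^1f_*\mathcal O_S(K_{S/Y})=\mathcal O_Y$, we obtain
$$0\to\mathcal O_Y\oplus L\to\varphi_*\mathcal O_X(1)\to L^{-1}(-q)\to0. \tag{5}$$
A nonzero section of $\mathcal N\otimes L^{-1}(-q)$ would embed $L(q)$ in $\mathcal N$. Lemma 3 excludes this, because $h^0(L(q))=r+1$. Tensoring (5) with $\mathcal N$ and using (3) and the projection formula, we find
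$$h^0(N_X)\le h^0(M)+h^0(\mathcal N)+h^0(N_Y)=(6e-3\gamma+8)+r+(r^2+4\gamma-4)=n+1.\qquad∎$$

## 4. The obstruction

Since $M$ is globally generated, there is a section $s\in H^0(M)\subset H^0(N_X)$ with $s(P)\ne0$. Let $X_1$ be the corresponding deformation of $X$ in $\mathbb P^r$ over $\mathbb C[t]/(t^2)$.

**Proposition 5.** *$X_1$ does not extend to a flat deformation of $X$ in $\mathbb P^r$ over $\mathbb C[t]/(t^3)$.*

*Proof.* We evaluate forms in the affine chart $x_0=1$. There $P$ is the origin, and $l\subset\Lambda_q$ are linear subspaces.

*Step 1: three quadrics.* Write $L=A\otimes B$ with $\deg A=2\gamma+1$, so that $\deg B\ge2\gamma+4$. Then $A(-2q)$ and $B(-3q)$ are non-special. Hence there are sections $\alpha_0,\alpha_1$ of $A$ and $\beta_0,\beta_1,\beta_2$ of $B$, each vanishing at $q$ to order exactly its index. Regard $u_j=\alpha_0\beta_j$ and $w_j=\alpha_1\beta_j$ as linear forms in $x_1,\dots,x_r$. The minors
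$$G_0=u_1w_2-u_2w_1,\qquad G_1=u_2w_0-u_0w_2,\qquad G_2=u_0w_1-u_1w_0$$
vanish on $F$ and satisfy
$$u_0G_0+u_1G_1+u_2G_2=0 .$$
The forms $u_0,u_1,u_2$ are linearly independent, since their orders at $q$ are distinct. On the plane $\Lambda_q$, the form $w_1$ vanishes identically, while $u_1$ and $w_0$ vanish exactly along $l$. Therefore
$$G_2(v)\ne0\qquad\text{for all }v\in\Lambda_q\setminus l. \tag{6}$$

*Step 2: lifting the quadrics.* By (4), $s$ is tangent to $F$ away from $P$. So the derivative of $G_j$ along $s$ vanishes on $X\setminus\{P\}$, hence on $X$. This says that $G_j$ vanishes on $X_1$.

Suppose that a flat extension $X_2$ over $\mathbb C[t]/(t^3)$ exists. Flatness gives an exact sequence of ideal sheaves
$$0\to\mathcal I_X(2)\xrightarrow{\,t^2\,}\mathcal I_{X_2}(2)\to\mathcal I_{X_1}(2)\to0 .$$
By projective normality, $H^1(\mathcal I_X(2))=0$. So there are quadratic forms $G_j'\in\mathbb C[x_0,\dots,x_r]$ such that $G_j+t^2G_j'$ vanishes on $X_2$. Then
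$$\sum_j u_j(G_j+t^2G_j')=t^2\sum_j u_jG_j'$$
vanishes on $X_2$. By flatness, the cubic $\sum u_jG'_j$ vanishes on $X$. By Lemma 1, its linear part at the origin, $\sum G_j'(0)\,u_j$, is zero. The $u_j$ are independent, so $G_j'(0)=0$ for all $j$.

*Step 3: evaluating at the vertex.* Since $X_2$ is smooth over $\mathbb C[t]/(t^3)$, the point $P$ lifts to a point $p(t)=tv+t^2v_2$ of $X_2$, with $v,v_2\in\mathbb C^r$. The vector $v$ represents the normal vector $s(P)\neq 0$. So $v\in\Lambda_q\setminus l$, by (4). But modulo $t^3$,
$$0=G_2(p(t))+t^2G_2'(p(t))=t^2\big(G_2(v)+G_2'(0)\big)=t^2G_2(v).$$
This contradicts (6). ∎

## 5. Conclusion

**Proof of the Theorem.** By Proposition 5, $\operatorname{Hilb}$ is singular at $[X]$, so $\dim_{[X]}\operatorname{Hilb}<h^0(N_X)$. Together with Lemmas 2 and 4, this proves $(*)$. Hence, for every curve $X$ of the family,
$$\dim_{[X]}\operatorname{Hilb}=n,\qquad h^0(N_X)=n+1 .$$
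The family is irreducible of dimension $n$, so its closure is a component $\mathcal H$ of $\operatorname{Hilb}$. This component satisfies (i) and (ii), and is therefore non-reduced. By Lemma 1 it belongs to $\mathcal I_{d,g,r}$ and satisfies (iii). ∎

Because the obstruction appears at second order, we obtain more.

**Corollary.** *Near a general point of $\mathcal H$, the Hilbert scheme is analytically isomorphic to the double hyperplane $\{u^2=0\}\subset\mathbb C^{n+1}$. In particular, $\mathcal H$ has multiplicity two.*

*Proof.* Near a general $[X]\in\mathcal H$, the reduced scheme is smooth of dimension $n$, and all tangent spaces of $\operatorname{Hilb}$ have dimension $n+1$. Embed the germ of $\operatorname{Hilb}$ in $(\mathbb C^{n+1},0)$, with ideal $I$ and with support a coordinate hyperplane $\{u=0\}$. Every element of $I$ vanishes along this hyperplane together with its differential. So $I=u^2I'$ for some ideal $I'$.

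If $I'$ were proper, $I$ would lie in the cube of the maximal ideal. Every first-order deformation would then extend to second order, contrary to Proposition 5. Hence $I=(u^2)$. ∎

**Remark (covers of higher degree).** The proof applies to $C\in|mH+f^*q|$ for every $m\ge3$, which is the setting of [CIK3, Theorem B$_m$]. Now $d=me+1$ and $g=\binom m2e+m\gamma$, and the changes are as follows.

- The two cases at the start of the proof of Lemma 1 become $k\le m-1$ and $k\ge m$, and $R_\varphi\sim(m-1)H|_C+Q_1+\dots+Q_{m-1}$.
- The system $|C|$ has dimension $c=\binom{m+1}2e+m(2-\gamma)$.
- We have $\deg M=m^2e+2m+1\ge2g$ and $h^0(M)=c+2$.
- The last term of (5) becomes $\bigoplus_{j=1}^{m-2}L^{-j}(-q)$. It again contributes nothing, because $h^0(L^j(q))>r$.

Section 4 is unchanged. We obtain a component of multiplicity two and dimension $r^2+r+4\gamma-3+c$. The dimension printed in [CIK3] is smaller by one. This appears to be a misprint, since for $m=3$ it also differs by one from [CIK1].
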